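\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, enumerate, hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\dx}{\,\mathrm{d}}

\begin{document}

\title[Structure of non-measurable semigroups]{Structure of non-measurable operator semigroups and applications to Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the one-parameter operator semigroups on separable Banach spaces that are bounded near time zero, without assuming continuity or measurability. Every such semigroup is strongly continuous modulo a group of its own symmetries. On a Hilbert space it is the product of a strongly continuous semigroup and a commuting bounded group, which extends a theorem of Bauer and Gerhold from matrices to infinite dimensions. We obtain the same factorization for irreducible transition functions with densities. Non-degenerate contraction semigroups on $L^p(\mu)$ always factorize with a group of isometries if and only if $p=2$ or $\mu$ is purely atomic.
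\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Cauchy's functional equation and semigroups}
Semigroup theory starts from the problem of finding all operator-valued solutions of the equation
\begin{equation}\label{eq.fe}
	T_{t+s}=T_tT_s \qquad (s,t>0);
\end{equation}
see \cite[Sect.\ I.1--I.3]{en}. The solutions that tend strongly to the identity at $0$ are described by the Hille--Yosida theorem. Strongly measurable solutions are strongly continuous on $(0,\infty)$ \cite[Sect.\ 10.2]{hp}, and the corresponding fact for the Chapman--Kolmogorov equation on a countable set is equally classical \cite{doob}, \cite[Sect.\ II.1]{chung}.

There are further solutions, for instance $T_t=e^{i\varphi(t)}$ with a discontinuous additive function $\varphi\colon\R\to\R$. More generally, one can multiply a continuous semigroup by a discontinuous one-parameter group of its symmetries; Brownian motion with the ``drift'' $\varphi(t)$ is of this type. The question we address is whether all solutions of~\eqref{eq.fe} that are bounded near $0$ arise in this way.

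\subsection*{Results without time regularity}
For matrices, Bauer and Gerhold \cite{bg} gave a positive answer: if $\limsup_{t\downarrow0}\|T_t\|\le1$ for the Euclidean operator norm, then, apart from a direct summand $0$, one has $T_t=U_te^{tB}$ with orthogonal matrices $U_t$ that commute with $B$. Their proof relies on the primary and the Jordan--Chevalley decomposition. Gl\"uck \cite{glueck} showed that a locally bounded semigroup of invertible positive matrices is automatically continuous. He also proved this for positive semigroups on atomic Banach lattices, provided that no non-zero orbit vanishes identically and that all local orbits $\{T_tx:0<t\le1\}$ are relatively compact. The compactness serves to produce strong limit points of $T_t$ as $t\to0$, in analogy to the semigroup at infinity from \cite{gh}. These limit points are then shown to be trivial by means of the divisibility of the time parameter, a device that also appears in the convergence theory of \cite{gg, gh}. To our knowledge, no structure theorem has been available for general semigroups on any infinite-dimensional Hilbert space or $L^p$-space.

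\subsection*{Contributions of this article}
We show that separability can take the place of compactness. On every separable Banach space, the strong limit points at $0$ of a locally bounded semigroup exist and form a group, and the semigroup is continuous modulo this group (Theorem~\ref{t.zero}). To prove this, we complete the time axis in a metric defined by the semigroup. The result is a Polish group which is an extension of $\R$, and the above question turns into a splitting problem for this extension.

The answer depends on the space. It is positive on all separable Hilbert spaces (Theorem~\ref{t.hilbert}), which leads to a list of all contractive solutions of~\eqref{eq.fe} there (Corollary~\ref{c.contractions}). It is also positive for irreducible positive semigroups of AM-compact operators (Theorem~\ref{t.positive}) and for contraction semigroups on $\ell^p$. On the other hand, there is a Markov semigroup on $L^1(0,1)$ that cannot be made continuous by any bounded commuting group. This allows us to determine exactly on which $L^p$-spaces contraction semigroups factorize with isometries (Theorem~\ref{t.lp}). Separability and boundedness near $0$ are assumed throughout, and neither can be omitted (Example~\ref{e.sharp}).

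\subsection*{Organization of the article}
The group of limit points is constructed in Section~\ref{s.zero}, and Section~\ref{s.fact} gives a criterion for the existence of a factorization. Sections~\ref{s.hilbert}--\ref{s.lp} treat Hilbert spaces, Banach lattices and $L^p$-spaces; their proofs are essentially independent of each other. Section~\ref{s.appl} contains applications to isometries, Gaussian processes and transition functions. The facts on Polish groups that we need are listed in the appendix.

\section{The group at zero}\label{s.zero}

Let $X$ be a real or complex Banach space. By a \emph{semigroup} on $X$ we mean any family $\cT=(T_t)_{t\in(0,\infty)}$ in $\cL(X)$ that satisfies~\eqref{eq.fe}; we put $T_0:=I$. It is \emph{locally bounded} if $\sup_{t\le1}\|T_t\|<\infty$. Set
\[
	X_0:=\overline{\textstyle\bigcup_{t>0}T_tX}
\]
and call $\cT$ \emph{non-degenerate} if $X_0=X$. Since $T_tX\subseteq T_{t/2}X_0$, the restriction $\cT|_{X_0}$ is always non-degenerate. Our central object is the set
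\[
	\cG:=\{V\in\cL(X_0):\ T_{t_n}\to V\text{ strongly on }X_0\text{ for some sequence }0<t_n\to0\}.
\]

\begin{thm}\label{t.zero}
	Let $\cT$ be a locally bounded semigroup on a separable Banach space $X$. Then $\cG$ is an abelian group of invertible operators on $X_0$; in particular, $I\in\cG$. Its elements commute with $\cT|_{X_0}$ and have norm at most $\limsup_{t\downarrow0}\|T_t\|$. Moreover:
	\begin{enumerate}[\upshape (a)]
		\item If $0<t_n\to t\ge0$, then there are $V_n\in\cG$ such that $V_nT_{t_n}\to T_t$ strongly on $X_0$ and, if $t>0$, on $X$.
		\item The semigroup $\cT$ is strongly continuous on $(0,\infty)$ if and only if $\cG=\{I\}$. In this case $\cT|_{X_0}$ is a $C_0$-semigroup.
	\end{enumerate}
\end{thm}

We first reduce to contractions. Choose $\omega\ge0$ such that $(e^{-\omega t}T_t)_{t>0}$ is bounded. This semigroup is contractive for the equivalent norm $\sup_{t\ge0}e^{-\omega t}\|T_tx\|$, and it has the same space $X_0$ and the same set $\cG$ as $\cT$. If $\cT$ is a positive semigroup on a Banach lattice, we use the lattice norm $\sup_{t\ge0}e^{-\omega t}\|T_t|x|\|$ instead. We refer to this step as \emph{normalizing} $\cT$.

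The theorem rests on the following construction, whose notation is kept for the rest of the article.

\begin{prop}\label{p.time}
	Let $\cT$ be a contraction semigroup on a separable Banach space $X$. There are an abelian Polish group $E$, a continuous open homomorphism $\tau\colon E\to\R$ and a homomorphism $\iota\colon\R\to E$ with $\tau\circ\iota=\mathrm{id}$ such that the following holds for $A:=\ker\tau$ and $E_+:=\{e\in E:\tau(e)>0\}$.
	\begin{enumerate}[\upshape (a)]
		\item There is a strongly continuous map $E_+\ni e\mapsto\hat T_e\in\cL(X,X_0)$ with $\hat T_{\iota(t)}=T_t$ for $t>0$. If $E_+\ni e_n\to0$, then $\hat T_{e_n}\to I$ strongly on $X_0$.
		\item There is a strongly continuous representation $(V_a)_{a\in A}$ by invertible isometries of $X_0$ that commute with $\cT|_{X_0}$ and satisfy $V_a\hat T_e=\hat T_{e+a}$ for $e\in E_+$.
		\item One has $\cG=\{V_a:a\in A\}$. A sequence $(a_n)$ in $A$ converges whenever $(V_{a_n})$ converges strongly.
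	\end{enumerate}
\end{prop}

\begin{proof}
	For $y\in X_0$ and $h\in\R$ let $N_y(h):=\|T_{|h|}y-y\|$. For $s\ge r\ge0$ one has
	\[
		T_{s+r}y-y=T_s(T_ry-y)+(T_sy-y),\qquad T_{s-r}y-y=T_{s-r}(y-T_ry)+(T_sy-y),
	\]
	so the even function $N_y$ is subadditive on $\R$. Contractivity also gives
	\begin{align}
		\|T_sy-T_ry\|&\le N_y(s-r) &&(y\in X_0,\ r,s\ge0),\label{eq.upper}\\
		N_{T_\rho x}(s-r)&\le\|T_sx-T_rx\| &&(x\in X,\ 0<r,s\le\rho);\label{eq.lower}
	\end{align}
	for the second estimate note that $T_{s-r}T_\rho x-T_\rho x=T_{\rho-r}(T_sx-T_rx)$ if $s\ge r$.

	Choose a dense sequence in $X_0$ of the form $y_j=T_{\rho_j}x_j$ with $\rho_j>0$, and put
	\[
		N(h):=|h|+\sum_{j\ge1}2^{-j}\min\{1,N_{y_j}(h)\}.
	\]
	Then $d(s,r):=N(s-r)$ is a translation invariant metric on $\R$. Since $N_y\le N_{y_j}+2\|y-y_j\|$, the relation $N(h_n)\to0$ implies $N_y(h_n)\to0$ for every $y\in X_0$.

	The space $(\R,d)$ is separable. Indeed, by~\eqref{eq.lower} and the separability of $X$, the interval $(0,\rho_j]$ is separable for the pseudometric $N_{y_j}(s-r)$. By translation invariance, so is $\R$. Hence $(\R,d)$ is homeomorphic to the diagonal in a countable product of second countable spaces.

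	Let $E$ be the completion of $(\R,d)$ and let $\iota\colon\R\to E$ be the inclusion. Then $E$ is an abelian Polish group. As $|h|\le N(h)$, the identity of $\R$ extends to a continuous surjective homomorphism $\tau\colon E\to\R$. By the open mapping theorem (P1) in the appendix, $\tau$ is open.

	(a) and (b): The set $\iota((0,\infty))$ is dense in the open set $E_+$ and, because $\tau$ is open, $E_+$ is dense in $E_+\cup A$. By~\eqref{eq.upper}, the map $\iota(t)\mapsto T_ty$ is uniformly continuous on $\iota([0,\infty))$ for each $y\in X_0$. So there is a strongly continuous family of contractions $(V_e)_{e\in E_+\cup A}$ on $X_0$ with $V_{\iota(t)}=T_t|_{X_0}$ for $t\ge0$. By continuity, $V_{e+e'}=V_eV_{e'}$. In particular, for $a\in A$ the contraction $V_a$ commutes with $\cT|_{X_0}$ and has the contractive inverse $V_{-a}$.

	For $e\in E_+$ and $0<\rho<\tau(e)$ define $\hat T_e:=V_{e-\iota(\rho)}T_\rho$. This operator is the strong limit of $T_t$ as $\iota(t)\to e$, so it does not depend on $\rho$. All assertions in (a) and (b) can now be read off from this formula.

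	(c) Every $a\in A$ is the limit of a sequence $\iota(t_n)$ with $t_n>0$. Then $t_n\to0$ and $T_{t_n}\to V_a$ on $X_0$, so $V_a\in\cG$. Conversely, assume that $0<t_n\to0$ and $T_{t_n}\to V$ on $X_0$. Each $y_j$ lies in $T_{\rho_j/2}X_0$, so~\eqref{eq.lower} shows that $(\iota(t_n))$ is a Cauchy sequence. Its limit $a$ belongs to $A$, and $V=V_a$. Finally, passing to the limit in the definition of $N$ and using that $V_b$ is isometric, we obtain
	\[
		d(a,b)=d(a-b,0)=\sum_{j\ge1}2^{-j}\min\{1,\|V_ay_j-V_by_j\|\}\qquad(a,b\in A).
	\]
	As $A$ is complete, the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.zero}]
	The norm estimate is clear from the definition of $\cG$. For the other claims we may normalize $\cT$. Then Proposition~\ref{p.time} shows that $\cG$ is an abelian group that commutes with $\cT|_{X_0}$.

	(a) Since $\tau$ is open and $E$ is metrizable, there are $e_n\to0$ in $E$ with $\tau(e_n)=t_n-t$. The element $a_n:=\iota(t)+e_n-\iota(t_n)$ lies in $A$, and $V_{a_n}T_{t_n}=\hat T_{\iota(t)+e_n}$. Now apply Proposition~\ref{p.time}(a).

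	(b) If $\cG=\{I\}$, both continuity statements follow from (a). If $\cT$ is strongly continuous on $(0,\infty)$, then $T_ty\to y$ as $t\to0$ for all $y$ in the dense subspace $\bigcup_{\rho>0}T_\rho X$ of $X_0$. Hence $\cG=\{I\}$.
\end{proof}

\section{Factorizations}\label{s.fact}

Theorem~\ref{t.zero}(a) corrects the semigroup along one sequence of times. We now ask for a single correction that works for all times and respects the semigroup law.

Let $\cT$ be locally bounded. A \emph{factorization} of $\cT$ is a representation
\[
	T_t=U_tS_t\qquad(t>0),
\]
where $(U_t)_{t\in\R}$ is a bounded group on $X_0$ that commutes with $\cT|_{X_0}$, and where $S_t=U_{-t}T_t\in\cL(X,X_0)$ is strongly continuous in $t\in(0,\infty)$. No time regularity is required of $(U_t)$. The factorization is \emph{isometric} if all $U_t$ are isometries. Note that $(S_t)$ is automatically a locally bounded semigroup on $X$. Since $S_tX_0=T_tX_0$, its restriction to $X_0$ is a $C_0$-semigroup, and this restriction commutes with $(U_t)$. Normalizing $\cT$ has no influence on whether a given group $(U_t)$ yields a factorization.

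\begin{lem}\label{l.criterion}
	Consider the situation of Proposition~\ref{p.time}.
	\begin{enumerate}[\upshape (a)]
		\item Let $(W_e)_{e\in E}$ be a bounded, strongly continuous representation of $E$ on $X_0$ that commutes with $\cT|_{X_0}$ and satisfies $W_a=V_a$ for $a\in A$. Then $U_t:=W_{\iota(t)}$ yields a factorization of $\cT$.
		\item If there is a continuous homomorphism $\sigma\colon\R\to E$ with $\tau\circ\sigma=\mathrm{id}$, then $\cT$ has a factorization with $U_t\in\cG$ for all $t$.
	\end{enumerate}
\end{lem}

\begin{proof}
	(a) The map $e\mapsto W_{-e}\hat T_e$ is strongly continuous on $E_+$. By Proposition~\ref{p.time}(b) it is constant on the cosets of $A$, so its value at $e$ is $U_{-t}T_t$ with $t=\tau(e)$. As $\tau$ is open, this operator depends strongly continuously on $t$.

	(b) Apply (a) to $W_e:=V_{e-\sigma(\tau(e))}$.
\end{proof}

Both standing assumptions are needed for the existence of a factorization, even on Hilbert spaces.

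\begin{example}\label{e.sharp}
	(a) If $\varphi$ is additive and discontinuous, the scalar semigroup $e^{\varphi(t)}$ is unbounded on every interval. So it is not the product of a bounded group and a continuous function.

	(b) On the non-separable space $\ell^2((0,\infty))$, the shifts $T_t\delta_x=\delta_{x+t}$ form a non-degenerate semigroup of isometries with $\cG=\emptyset$. Suppose that it has a factorization. Then $S_t$ and $T_t$ have the same range. For $0<\varepsilon<1$ the vector $\delta_1$ is in the range of $S_{1-\varepsilon}$, so $S_\varepsilon\delta_1$ is in the range of $T_1$ and thus orthogonal to $\delta_1$. This contradicts $S_\varepsilon\delta_1\to\delta_1$.
\end{example}

\section{Semigroups on Hilbert spaces}\label{s.hilbert}

On Hilbert spaces, the two standing assumptions are already sufficient. In the real case, ``unitary'' is to be read as ``orthogonal''.

\begin{thm}\label{t.hilbert}
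	Every locally bounded semigroup $\cT$ on a real or complex separable Hilbert space has a factorization $T_t=U_tS_t$. If $\limsup_{t\downarrow0}\|T_t\|\le1$, the operators $U_t$ can be chosen unitary.
\end{thm}

We do not split the extension $E\to\R$ itself. Instead, we extend the representation of $A$ to $E$ within the von Neumann algebra it generates. Statements of this kind belong to measurable group cohomology \cite{moore}; we give a direct proof that is based on an induced representation.

\begin{prop}\label{p.extension}
	Let $E$ be an abelian Polish group and $\tau\colon E\to\R$ a continuous surjective homomorphism with kernel $A$. Every strongly continuous unitary representation $V$ of $A$ on a separable Hilbert space $H$ extends to a strongly continuous unitary representation $W$ of $E$ on $H$ such that each $W_e$ commutes with every bounded operator that commutes with $V(A)$.
\end{prop}

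\begin{proof}
	In Steps 1--4, let $H$ be complex. The bicommutant $\cM:=V(A)''$ is an abelian von Neumann algebra, and we have to find $W$ with values in $\cM$.

	\emph{Step 1: The induced representation.} Fix $e_1\in E$ with $\tau(e_1)=1$. Extend $V$ to a strongly continuous representation of the closed subgroup $B:=\tau^{-1}(\Z)$ by $V_b:=V_{b-\tau(b)e_1}$. Let $\T:=\R/\Z$ and write $\bar e:=\tau(e)+\Z$. By (P3) there is a Borel map $s\colon\T\to E$ with $\overline{s(x)}=x$. On $K:=L^2(\T;H)$ define
	\[
		(R_ef)(x):=V_{s(x)+e-s(x+\bar e)}\,f(x+\bar e)\qquad(e\in E).
	\]
	These operators are unitary, $R_eR_{e'}=R_{e+e'}$, and $R_b=I\otimes V_b$ for $b\in B$. By Fubini's theorem the matrix coefficients of $R$ are Borel functions on $E$. So $R$ is a Borel homomorphism into the unitary group of $K$, which is Polish in the strong topology. By (P2), $R$ is strongly continuous.

	Let $\cN:=R(E)''$, an abelian von Neumann algebra. Let $Q$ be multiplication by $e^{2\pi ix}$ on $K$ and put $\alpha(Z):=QZQ^*$. Then
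	\begin{equation}\label{eq.dual}
		\alpha(R_e)=e^{-2\pi i\tau(e)}R_e,
	\end{equation}
	so $\alpha$ is an automorphism of $\cN$.

	\emph{Step 2: Every $Z\in\cN$ with $\alpha(Z)=Z$ belongs to $I\otimes\cM$.} Such an operator commutes with all multiplications by scalar functions. It is therefore decomposable \cite[Sect.\ IV.8]{takesaki}, i.e., $(Zf)(x)=Z(x)f(x)$ for a bounded measurable field of operators $Z(x)$. If $C\in V(A)'$, then $I\otimes C$ commutes with $R(E)$ and hence with $Z$. Letting $C$ run through a countable, strongly dense subset of the unit ball of $V(A)'$, we see that $Z(x)\in\cM$ for almost all $x$. As $\cM$ is abelian, the identity $ZR_e=R_eZ$ now says that $Z(x)=Z(x+\bar e)$ almost everywhere. This holds for each $e$, so $Z(\cdot)$ is almost everywhere constant.

	\emph{Step 3: There are mutually orthogonal projections $P_k\in\cN$, $k\in\Z$, with $\sum_kP_k=I$ and $\alpha(P_k)=P_{k+1}$.} Consider the strong integral $L:=\int_\T R_{s(x)}\dx x\in\cN$. For $f\in K$, formula~\eqref{eq.dual} shows that $\alpha^k(L)f$ is the $k$-th Fourier coefficient of the $K$-valued function $x\mapsto R_{s(x)}f$, which has constant norm $\|f\|$. By Parseval's identity, the positive operators $D_k:=\alpha^k(L^*L)$ sum to $I$.

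	Represent $\cN$ as the $L^\infty$-space of a probability space. Then $D_k\ge0$ and $\sum_kD_k=1$ almost everywhere. So, at almost every point, the sequence $(D_k)_{k\in\Z}$ attains its maximum, and does so at only finitely many indices. Let $P_k$ be the indicator function of the set where $k$ is the smallest such index, i.e.,
	\[
		P_k=\prod_{j<k}\one_{(0,\infty)}(D_k-D_j)\prod_{j>k}\one_{[0,\infty)}(D_k-D_j).
	\]
	These projections are mutually orthogonal and sum to $I$. Since $\alpha(D_j)=D_{j+1}$, the formula gives $\alpha(P_k)=P_{k+1}$.

	\emph{Step 4: The extension.} The operators
	\[
		\tilde W_e:=\sum_{k\in\Z}e^{-2\pi ik\tau(e)}P_kR_e\in\cN
	\]
	form a strongly continuous unitary representation of $E$. They are fixed by $\alpha$ because of~\eqref{eq.dual} and Step~3. By Step~2, $\tilde W_e=I\otimes W_e$ with $W_e\in\cM$. For $a\in A$ one has $\tilde W_a=R_a=I\otimes V_a$. So $W$ is as required.

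	\emph{Step 5: Real scalars.} Construct $W$ on the complexification of $H$ and let $J$ denote the conjugation. Then $JV_aJ=V_a$ and thus $J\cM J=\cM$. The map $e\mapsto(JW_eJ)W_{-e}$ is a strongly continuous unitary representation in $\cM$ that is trivial on $A$. As $\tau$ is open by (P1), it has the form $e\mapsto C_{\tau(e)}$ for a strongly continuous unitary group $(C_t)_{t\in\R}$ in $\cM$. One has $JC_tJ=C_{-t}$. Hence $W'_e:=W_eC_{\tau(e)/2}$ satisfies
	\[
		JW'_eJ=W_eC_{\tau(e)}C_{-\tau(e)/2}=W'_e,
	\]
	and the restriction of $W'$ to $H$ has all the desired properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.hilbert}]
	Normalize $\cT$ and apply Proposition~\ref{p.time}. The space $X_0$ with its original norm is a Hilbert space, and $V(A)=\cG$ is a bounded abelian group on it. Averaging $\langle V_ax,V_ay\rangle$ with an invariant mean on $A$ gives an equivalent inner product for which all $V_a$ are unitary \cite{dixmier}. If $\limsup_{t\downarrow0}\|T_t\|\le1$, they are already unitary by Theorem~\ref{t.zero}, and we keep the given inner product. Since $\cT|_{X_0}$ commutes with $V(A)$, the representation $W$ from Proposition~\ref{p.extension} satisfies the assumptions of Lemma~\ref{l.criterion}(a).
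\end{proof}

\section{Positive semigroups of AM-compact operators}\label{s.positive}

For a positive semigroup one wants both factors to be positive. In this section we achieve this under a smoothing assumption. Banach lattices are taken to be real. An operator is \emph{AM-compact} if the image of every order interval is relatively compact. A semigroup is \emph{irreducible} if it leaves no closed ideal other than $\{0\}$ and $X$ invariant, and a positive vector is \emph{quasi-interior} if it generates a dense ideal.

\begin{thm}\label{t.positive}
	Let $\cT$ be a locally bounded, non-degenerate semigroup of positive AM-compact operators on a separable Banach lattice $X$. Assume that $\cT$ is irreducible or has a quasi-interior fixed point. Then $\cG$ is locally compact in the strong topology, and $\cT$ has a factorization with $U_t\in\cG$. In particular, the $U_t$ are lattice automorphisms and $(S_t)$ is a positive $C_0$-semigroup.
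\end{thm}

For the proof we normalize $\cT$. The isometries $V_a$ and their inverses are strong limits of positive operators, so they are lattice automorphisms. The following lemma spreads convergence from a few vectors to the whole space.

\begin{lem}\label{l.spread}
	In the situation of Theorem~\ref{t.positive}, let $(a_n)$ be a sequence in $A$ and let $F$ be the set of all $y\in X$ for which $(V_{a_n}y)$ converges. Then
	\[
		J:=\{x\in X:|x|\le y\text{ for some }y\in F\}
	\]
	is a $\cT$-invariant ideal that contains $F$. If $J$ is dense, then $(a_n)$ has a convergent subsequence.
\end{lem}

\begin{proof}
	The first claim holds since $F$ is a $\cT$-invariant sublattice. Let $|x|\le y\in F$ and put $z:=\lim_nV_{a_n}y$. Then $|V_{a_n}x|\le z+|V_{a_n}y-z|$, so the distance of $V_{a_n}x$ from the order interval $[-z,z]$ tends to $0$. As $T_t$ is AM-compact, the sequence $V_{a_n}T_tx=T_tV_{a_n}x$ is relatively compact for each $t>0$.

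	If $J$ is dense, then so is $\{T_tx:t>0,\ x\in J\}$. A diagonal argument on a countable dense subset of this set yields a strongly convergent subsequence of $(V_{a_n})$. Now use Proposition~\ref{p.time}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.positive}]
	By Proposition~\ref{p.time}, $a\mapsto V_a$ is a homeomorphism from $A$ onto $\cG$. In view of Lemmas~\ref{l.split} and~\ref{l.criterion}(b), it suffices to show that $A$ is locally compact.

	A fixed point of $\cT$ is fixed by $\cG$. So if there is a quasi-interior fixed point, Lemma~\ref{l.spread} applies to every sequence, and $A$ is compact.

	Now let $\cT$ be irreducible and $X\ne\{0\}$. Choose $t>0$ and $f\ge0$ with $\|T_tf\|=2$. We prove that the closed neighborhood
	\[
		O:=\{a\in A:\|V_af-f\|\le1\}
	\]
	of $0$ is sequentially compact. Let $a_n\in O$ and set $g_n:=f\wedge V_{-a_n}f$. Then $\|f-g_n\|\le1$, and both $g_n$ and $V_{a_n}g_n=V_{a_n}f\wedge f$ lie in $[0,f]$. After passing to a subsequence we may assume that $T_tg_n\to g$ and $T_tV_{a_n}g_n\to h$. One has $\|g\|\ge1$ and
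	\[
		\|V_{a_n}g-h\|\le\|g-T_tg_n\|+\|T_tV_{a_n}g_n-h\|\to0 .
	\]
	So the ideal $J$ associated with this subsequence is non-zero. It is dense by irreducibility, and Lemma~\ref{l.spread} provides a convergent subsequence.
\end{proof}

The group $(U_t)$ can be non-trivial even if both alternatives in the theorem hold: compose the heat semigroup on $L^1(\T)$ with the rotation by $\varphi(t)$, where $\varphi$ is additive and discontinuous. However, the divisibility of $\R$ excludes this if a single operator of the semigroup has few symmetries.

\begin{cor}\label{c.automatic}
	In the situation of Theorem~\ref{t.positive}, let $\cT$ be contractive. Assume that for some $t_0>0$ the group of isometric lattice automorphisms that commute with $T_{t_0}$ has no non-trivial divisible subgroup; for instance, this group may be finite. Then $\cT$ is a $C_0$-semigroup.
\end{cor}

\begin{proof}
	The operators $U_t\in\cG$ form a divisible subgroup of the group in question. So $U_t=I$ and $T_t=S_t$ for all $t>0$.
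\end{proof}

\section{Contraction semigroups on \texorpdfstring{$L^p$}{Lp}-spaces}\label{s.lp}

The preceding results might suggest that a factorization always exists. The next theorem shows that this is false, and where the borderline runs within the $L^p$-scale.

\begin{thm}\label{t.lp}
	Let $1\le p<\infty$ and let $\mu$ be a $\sigma$-finite measure such that $L^p(\mu)$ is separable. The following assertions are equivalent:
	\begin{enumerate}[\upshape (i)]
		\item Every non-degenerate contraction semigroup on $L^p(\mu)$ has an isometric factorization.
		\item One has $p=2$, or $\mu$ is purely atomic.
	\end{enumerate}
	Moreover, there is a non-degenerate semigroup of positive isometries on $L^1(0,1)$ that has no factorization at all.
\end{thm}

We use Lamperti's theorem \cite[Thm.\ 3.1]{lamperti}: for $p\ne2$, every linear isometry of $L^p$ has the form $f\mapsto h\,\Phi(f)$, where $\Phi$ is induced by a map of measurable sets modulo null sets that preserves disjointness and countable unions. In particular, an invertible isometry of $\ell^p$ permutes the unit vectors up to unimodular factors. We begin with the atomic case.

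\begin{prop}\label{p.atomic}
	Let $1\le p<\infty$, $p\ne2$, and let $\cT$ be a non-degenerate contraction semigroup on the $\ell^p$-space over a countable set. Then $\cT$ has a factorization with $U_t\in\cG$.
\end{prop}

\begin{proof}
	Let the index set be a subset of $\N$ and denote the unit vectors by $\delta_j$. The group $A$ acts on the indices in such a way that $V_a\delta_j$ is a unimodular multiple of $\delta_{a\cdot j}$. By Proposition~\ref{p.time}(c) and a diagonal argument for the unimodular factors,
	\begin{equation}\label{eq.subseq}
		\text{$(a_m)$ has a convergent subsequence if each $(a_m\cdot j)_m$ is eventually constant.}
	\end{equation}
	The subgroups $A_n:=\{a\in A:a\cdot j=j\text{ for all }j\le n\}$ are open in $A$. So the homomorphism $E/A_n\to\R$ induced by $\tau$ has a discrete kernel, and by Lemma~\ref{l.split} it has a continuous homomorphic right inverse $\sigma_n$. The latter is unique because $\R$ is connected, and its range is closed. Let $F_n$ be the preimage of $\sigma_n(\R)$ in $E$. This is a closed subgroup with $\tau(F_n)=\R$ and $F_n\cap A=A_n$, and uniqueness implies $F_{n+1}\subseteq F_n$.

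	Put $F:=\bigcap_nF_n$. By~\eqref{eq.subseq}, $F\cap A$ is compact. Given $t\in\R$, choose $e_m\in F_m$ with $\tau(e_m)=t$. For $m\ge n$ one has $e_m-e_n\in A_n$, so~\eqref{eq.subseq} applies to $a_m:=e_m-e_1$. Thus $(e_m)$ has a cluster point, which lies in $F$ and is mapped to $t$. Hence $\tau(F)=\R$. Lemma~\ref{l.split}, applied to $F$, and Lemma~\ref{l.criterion}(b) conclude the proof.
\end{proof}

The counterexample is a semigroup of translations on the group $Y$ of all rational sequences that converge in $\R$. A continuous motion cannot change any of the discrete coordinates $y_n$, whereas our semigroup moves the limit $\xi(y):=\lim_ny_n$ at unit speed. We first need a suitable measure on the Borel set $Y\subseteq\Q^\N$.

Let $\Lambda_n:=(n!\,n^3)^{-1}\Z$. For $x\in\R$, let $u_n^x$ be the uniform distribution on the $n!\,n^2$ points of $\Lambda_n\cap[x,x+1/n)$. Fix a probability measure $\eta$ on $\Q$ that charges every point, and define
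\[
	\nu_n^x:=(1-2^{-n})u_n^x+2^{-n}\eta,\qquad \nu^x:=\bigotimes_{n\ge1}\nu_n^x,\qquad \nu:=\int_\R\nu^x\dx x .
\]
By the Borel--Cantelli lemma, $\nu^x$ is carried by $\{y\in Y:\xi(y)=x\}$. So $\xi$ maps $\nu$ to the Lebesgue measure; in particular, $\nu$ is $\sigma$-finite and non-atomic. We identify the separable space $L^1(\nu)$ with the finite measures that are absolutely continuous with respect to $\nu$, and denote the translation of measures by $q\in Y$ by $\Theta_q$.

Let $\Gamma$ be the set of all $q\in Y$ such that $\sup_nn^3|q_n-\xi(q)|<\infty$ and the numbers $n^3q_n$ have a common denominator. It is a vector space over $\Q$. It contains the countable group $D$ of finitely supported rational sequences and, for every $b\in\R$, the sequence $[b]:=(\lfloor n^3b\rfloor/n^3)_{n\ge1}$, whose limit is $b$.

\begin{lem}\label{l.translations}
	For $q\in\Gamma$, the operator $\Theta_q$ is a positive invertible isometry of $L^1(\nu)$. As $b\downarrow0$, one has $\Theta_{[b]}\to I$ strongly.
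\end{lem}

\begin{proof}
	If $c\in\Lambda_n$, the translate of $u_n^x$ by $c$ is $u_n^{x+c}$. An interval of length $|c-t|$ contains at most $n!\,n^3|c-t|+1$ points of $\Lambda_n$. Hence, in total variation norm,
	\begin{equation}\label{eq.tv}
		\|\delta_c*\nu_n^x-\nu_n^{x+t}\|\le2^{1-n}+2n|c-t|+2n^{-2}\qquad(c\in\Lambda_n,\ x,t\in\R).
	\end{equation}
	Let $q\in\Gamma$ and $t=\xi(q)$. Then $q_n\in\Lambda_n$ for all large $n$, and the right hand side of~\eqref{eq.tv} with $c=q_n$ is summable. By Kakutani's theorem \cite{kakutani}, two product probability measures are equivalent if their factors are equivalent and have summable total variation distances. So $\Theta_q\nu^x$ is equivalent to $\nu^{x+t}$ for all $x$, and therefore $\Theta_q\nu$ is equivalent to $\nu$. This proves the first claim.

	Next, let $\varepsilon_n(x,b)$ be the left hand side of~\eqref{eq.tv} for $c=[b]_n$ and $t=b$. Then $\varepsilon_n(x,b)\le2^{1-n}+4n^{-2}$. If $n$ and an irrational number $x$ are fixed, then $\varepsilon_n(x,b)=0$ for all sufficiently small $b>0$. For a bounded interval $J$ and $\lambda_J:=\int_J\nu^x\dx x$, dominated convergence thus gives
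	\[
		\|\Theta_{[b]}\lambda_J-\lambda_J\|\le\int_J\sum_{n\ge1}\varepsilon_n(x,b)\dx x+2b\to0\qquad(b\downarrow0).
	\]
	If a set $C\subseteq Y$ depends on finitely many coordinates only, then $\Theta_{[b]}$ commutes with multiplication by $\one_C$ for small $b>0$. Hence $\Theta_{[b]}(\one_C\lambda_J)\to\one_C\lambda_J$. The measures $\one_C\lambda_J$ span a dense subspace of $L^1(\nu)$, and the second claim follows.
\end{proof}

Choose numbers $b_{z,k}\in(0,1/k)$, for $z\in D$ and $k\in\N$, that are linearly independent over $\Q$, and extend them to a Hamel basis of $\R$. Define a $\Q$-linear map $q\colon\R\to\Gamma$ by
\[
	q(b_{z,k}):=z+[b_{z,k}],\qquad q(b):=[b]\quad\text{for all other basis elements }b.
\]
Then $\xi(q(t))=t$ for all $t$. Let $\nu_+$ be the restriction of $\nu$ to $\{\xi>0\}$ and put
\begin{equation}\label{eq.example}
	X:=L^1(\nu_+),\qquad T_t:=\Theta_{q(t)}|_X\quad(t>0).
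\end{equation}
This is a semigroup of positive isometries. The range of $T_t$ consists of the measures in $X$ that are carried by $\{\xi>t\}$, so $\cT$ is non-degenerate. We now examine its commutant. Let $\Pi_n\colon X\to\ell^1(\Q)$ map each measure to its image under $y\mapsto y_n$.

\begin{lem}\label{l.commutant}
	Fix $n\in\N$. For every $R\in\cL(X)$ that commutes with the semigroup~\eqref{eq.example} there is a unique $\kappa_R\in\ell^1(\Q)$ such that $\Pi_nR\lambda=\kappa_R*\Pi_n\lambda$ for all $\lambda\in X$. The map $R\mapsto\kappa_R$ is multiplicative, contractive, and continuous from the strong topology to the norm topology.
\end{lem}

\begin{proof}
	We first show that every $g\in L^\infty(\nu_+)$ that is fixed by all $T_t^*$ is constant. By Lemma~\ref{l.translations}, $T_{b_{z,k}}\to\Theta_z|_X$ strongly as $k\to\infty$. So $g(y+z)=g(y)$ almost everywhere for each $z\in D$. As $D$ is countable, $g$ has a Borel version for which this holds everywhere, and such a version is measurable for the tail $\sigma$-algebra. By Kolmogorov's zero--one law, $g$ equals $\gamma(x):=\int g\dx\nu^x$ almost surely with respect to $\nu^x$. Thus $g=\gamma\circ\xi$. The identity $T_t^*g=g$ now means that $\gamma(x+t)=\gamma(x)$ for almost all $x>0$. Since $t>0$ is arbitrary, $\gamma$ is almost everywhere constant.

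	For $c\in\Q$ put $h_c:=R^*\one_{\{y_n=c\}}$. As $R^*$ commutes with $T_t^*$, one has $h_c(y+q(t))=h_{c-q(t)_n}(y)$ almost everywhere. Hence the bounded function $y\mapsto h_{y_n+c}(y)$ is fixed by all $T_t^*$, so it equals a constant $\kappa_R(c)$. In other words, $h_c(y)=\kappa_R(c-y_n)$, which is the asserted formula. Finally, take a probability measure $\lambda_0\in X$ that is carried by $\{y_n=0\}$. Then $\kappa_R=\Pi_nR\lambda_0$, and the remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.lp}]
	We start with the last assertion. Since $\nu_+$ is non-atomic, $L^p(\nu_+)$ is isometrically lattice isomorphic to $L^p(0,1)$. Suppose that the semigroup~\eqref{eq.example} has a factorization $T_t=U_tS_t$, and fix $n\in\N$.

	The elements $\kappa_{U_t}$ form a bounded group in the convolution algebra $\ell^1(\Q)$. The dual of the discrete group $\Q$ is connected, so the Beurling--Helson theorem applies (see \cite{bh} or \cite[Sect.\ 4.7]{rudin}): an invertible element of $\ell^1(\Q)$ whose positive and negative powers are bounded is a unimodular multiple of a point mass. As $\kappa_{T_t}=\delta_{q(t)_n}$, the element $\kappa_{S_t}=\kappa_{U_{-t}}*\kappa_{T_t}$ is such a multiple, too. It depends norm continuously on $t\ge0$ and equals $\delta_0$ for $t=0$. Consequently $\kappa_{S_1}$ is a unimodular multiple of $\delta_0$.

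	Let $\lambda\in X$ be a probability measure carried by $\{\xi<1/2\}$. Let $\psi\colon\R\to[0,1]$ be continuous, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. By what we have just shown,
	\[
		\Big|\int\psi(y_n)\dx(S_1\lambda)(y)\Big|=\int\psi(y_n)\dx\lambda(y)\qquad\text{for all }n.
	\]
	Letting $n\to\infty$ gives $|\int\psi\circ\xi\dx(S_1\lambda)|=1$. But $S_1\lambda=T_1U_{-1}\lambda$ is carried by $\{\xi>1\}$, so this integral vanishes, a contradiction.

	``(ii) $\Rightarrow$ (i)'' This follows from Theorem~\ref{t.hilbert} and Proposition~\ref{p.atomic}.

	``(i) $\Rightarrow$ (ii)'' Let $p\ne2$, and let $w_t$ be the density of $\Theta_{q(t)}\nu$ with respect to $\nu$. Extending functions by $0$ to $\{\xi\le0\}$, we obtain a non-degenerate semigroup of isometries on $L^p(\nu_+)$ by
	\[
		(T_t^{(p)}f)(y):=w_t(y)^{1/p}f(y-q(t)).
	\]
	To every isometry $R=h\,\Phi$ of $L^p(\nu_+)$ there belongs the positive isometry $R^\sharp:=|h|^p\,\Phi$ of $L^1(\nu_+)$, which is characterized by $R^\sharp|f|^p=|Rf|^p$. This identity shows that $R\mapsto R^\sharp$ is multiplicative and strongly continuous, and that $(T_t^{(p)})^\sharp=T_t$. An isometric factorization of $(T_t^{(p)})$ would therefore give a factorization of~\eqref{eq.example}, so there is none.

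	If $\mu$ is not purely atomic, then $L^p(\mu)$ is isometric to the $p$-sum of $L^p(\nu_+)$ and a (possibly trivial) $\ell^p$-space. Invertible isometries preserve disjointness in both directions and hence leave both summands invariant. So $(T_t^{(p)}\oplus I)$ has no isometric factorization, and (i) fails.
\end{proof}

\section{Applications}\label{s.appl}

We now spell out what the factorization theorems say about three classes of objects that are usually studied under a continuity assumption.

\subsection{Contractions and isometries on Hilbert spaces}

The first result is a form of the Lumer--Phillips theorem in which nothing but~\eqref{eq.fe} is assumed about the dependence on time.

\begin{cor}\label{c.contractions}
	The contraction semigroups on a separable Hilbert space $H$ are exactly the families
	\[
		T_t=U_te^{tB}\oplus0\quad\text{on}\quad H=H_0\oplus H_0^\perp ,
	\]
	where $H_0$ is a closed subspace, $B$ is an m-dissipative operator on $H_0$, and $t\mapsto U_t$ is a homomorphism from $\R$ into the unitary group of $H_0$ with $U_tBU_t^{-1}=B$.

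	If $H$ is complex and a non-zero contraction semigroup has no non-trivial reducing subspace, then $T_t=\chi(t)e^{tB}$ for a character $\chi$ of the discrete group $\R$.
\end{cor}

\begin{proof}
	Clearly, all these families are contraction semigroups. Conversely, let $\cT$ be given and $H_0:=X_0$. Theorem~\ref{t.hilbert} and the Lumer--Phillips theorem yield the formula on $H_0$. By Theorem~\ref{t.zero} there are $t_n\to0$ with $T_{t_n}\to I$ on $H_0$, and we may assume that $T_{t_n}$ converges weakly on $H$ to an operator $P$. Then $P$ is a contractive, hence orthogonal, projection onto $H_0$. For $t>0$ one has $T_tPx=\lim_nT_{t_n}T_tx=T_tx$, so $T_t$ vanishes on $H_0^\perp$. The last claim follows from Schur's lemma, as $U_t$ commutes with all $T_s$ and $T_s^*$.
\end{proof}

Cooper \cite{cooper} proved that a $C_0$-semigroup of isometries is the direct sum of a unitary semigroup and the right shift on $L^2((0,\infty);K)$ for some Hilbert space $K$. Example~\ref{e.sharp}(b) shows that entirely different semigroups occur on non-separable spaces if continuity is dropped. On separable spaces, only a twist of the coefficient space can occur.

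\begin{cor}
	Every semigroup of isometries on a complex separable Hilbert space is unitarily equivalent to the direct sum of a semigroup of unitaries and a semigroup on $L^2((0,\infty);K)$ of the form
	\[
		(T_tf)(x)=\one_{(t,\infty)}(x)\,u_tf(x-t),
	\]
	where $t\mapsto u_t$ is a homomorphism from $\R$ into the unitary group of $K$.
\end{cor}

\begin{proof}
	In Corollary~\ref{c.contractions} one has $H_0=H$, and Cooper's theorem applies to $S_t=e^{tB}$. Each $U_t$ commutes with all $S_s$ and $S_s^*$. So it leaves the unitary part $\bigcap_sS_sH$ and its complement invariant. The scalar shift semigroup has no non-trivial reducing subspace, so on the complement $U_t$ has the form $I\otimes u_t$.
\end{proof}

\subsection{Gaussian Markov processes}

The matrix theorem of \cite{bg} was developed in order to classify finite-dimensional Gaussian Markov processes. Here is an infinite-dimensional statement of this type. Let $H$ be a real separable Hilbert space. Consider linear isometries $Z_t\colon H\to L^2(\mathbb{P})$, $t\in\R$, such that the variables $Z_t(h)$ are centered and jointly Gaussian, and assume that the process $(Z_t)$ is stationary and Markov.

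\begin{cor}
	There are a closed subspace $H_0\subseteq H$ and an orthogonal group $(U_t)_{t\in\R}$ on $H_0$ such that $Z_t':=Z_tU_{-t}$ is a stationary Gaussian Markov process and $t\mapsto Z'_t(h)$ is continuous in mean square for all $h\in H_0$. The restrictions $Z_t|_{H_0^\perp}$, $t\in\R$, are independent of each other and of $(Z'_t)$.
\end{cor}

\begin{proof}
	The contractions $T_t:=Z_0^*Z_t$ satisfy $\mathbb{E}[Z_{s+t}(h)\mid Z_r,\ r\le s]=Z_s(T_th)$, so they form a semigroup. With the notation of Corollary~\ref{c.contractions},
	\[
		\mathbb{E}[Z'_{s+t}(h)Z'_s(g)]=\langle T_tU_{-s-t}h,U_{-s}g\rangle=\langle e^{tB}h,g\rangle\qquad(g,h\in H_0,\ t\ge0).
	\]
	This is the covariance of a stationary, mean square continuous Gaussian Markov process. For $t>0$, the covariance $\langle T_th,g\rangle$ vanishes as soon as $h$ or $g$ lies in $H_0^\perp$, which gives the independence.
\end{proof}

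\subsection{Transition functions}

A \emph{transition function} on a measurable space $(\Omega,\Sigma)$ is a family $(k_t)_{t>0}$ of sub-Markov kernels with $k_{s+t}(x,\cdot)=\int k_t(y,\cdot)\,k_s(x,\mathrm{d}y)$ for all $s,t>0$ and $x\in\Omega$. Measurability in $t$ is not part of the definition.

\begin{thm}\label{t.transition}
	Let $(k_t)$ be a transition function that satisfies one of the following conditions.
	\begin{enumerate}[\upshape (1)]
		\item The $\sigma$-algebra $\Sigma$ is countably generated, all $k_t(x,\cdot)$ are absolutely continuous with respect to a finite measure $\mu$, and whenever $x\in\Omega$ and $\mu(C)>0$, one has $k_t(x,C)>0$ for some $t$.
		\item The space $\Omega$ is Polish with Borel $\sigma$-algebra $\Sigma$, every $k_t$ is strongly Feller, and whenever $x\in\Omega$ and $O\ne\emptyset$ is open, one has $k_t(x,O)>0$ for some $t$.
		\item The set $\Omega$ is countable and $\Sigma$ is its power set.
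	\end{enumerate}
	Then the closed span $X_0$ of the measures $k_t(x,\cdot)$ is a vector lattice. There are a group $(U_t)_{t\in\R}$ of isometric lattice automorphisms of $X_0$ and a transition function $(\tilde k_t)$ such that, for every $x\in\Omega$,
	\[
		k_t(x,\cdot)=U_t\,\tilde k_t(x,\cdot)\qquad(t>0)
	\]
	and $t\mapsto\tilde k_t(x,\cdot)$ is continuous on $(0,\infty)$ in total variation norm.
\end{thm}

No non-degeneracy has to be assumed here, due to the following observation.

\begin{lem}\label{l.sublattice}
	Let $\cT$ be a positive contraction semigroup on a separable real space $X=L^1(\mu)$. Then $X_0$ is a sublattice of $X$. If $\cT$ is irreducible, then so is $\cT|_{X_0}$.
\end{lem}

\begin{proof}
	By Theorem~\ref{t.zero} there are $t_n>0$ with $T_{t_n}\to I$ on $X_0$. Let $y\in X_0$. Since $T_{t_n}|y|\ge|T_{t_n}y|$ and the norm is additive on the positive cone,
	\[
		\big\|T_{t_n}|y|-|T_{t_n}y|\big\|\le\|y\|-\|T_{t_n}y\|\to0 .
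	\]
	Hence $|y|=\lim_nT_{t_n}|y|\in X_0$.

	Let $\cT$ be irreducible and let $J\ne\{0\}$ be a closed invariant ideal of $X_0$. The ideal generated by $J$ in $X$ is invariant and hence dense. For $0\le y\in X_0$ we thus find $x_n\to y$ and $z_n\in J$ with $|x_n|\le z_n$. Then $y\wedge z_n\in J$ and $0\le y-y\wedge z_n\le|y-x_n|$. So $y\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.transition}]
	Condition (2) implies (1). To see this, take a dense sequence $(x_j)$ and, as in \cite[Prop.\ 5.1]{ggk}, put $\mu:=\sum_{j,n}2^{-j-n}k_{1/n}(x_j,\cdot)$. If $\mu(C)=0$, the continuous functions $k_{1/n}(\cdot,C)$ vanish, and so do all $k_t(\cdot,C)$. If $\mu(C)>0$, then some $k_{1/n}(\cdot,C)$ is strictly positive on a non-empty open set, and therefore for each $x$ there is $t$ with $k_{t+1/n}(x,C)>0$.

	In case (3), let $\mu$ be a finite measure that charges every point. In both remaining cases, regard the separable space $X:=L^1(\mu)$ as a space of measures. By Pettis' theorem, $x\mapsto k_t(x,\cdot)\in X$ is strongly measurable, and the Bochner integrals $T_t\lambda:=\int k_t(x,\cdot)\dx\lambda(x)$ define a positive contraction semigroup. Since $k_t(x,\cdot)=T_{t/2}k_{t/2}(x,\cdot)$, its space $X_0$ is the one in the theorem. It is a sublattice by Lemma~\ref{l.sublattice}.

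	In case (1), every $T_t$ is AM-compact; this is \cite[Lem.\ 4.2(c)]{ggk}, which applies to all positive bounded kernels on a countably generated $\sigma$-algebra that are absolutely continuous with respect to $\mu$. Moreover, $\cT$ is irreducible. Indeed, let the ideal $L^1(C)$ be invariant, where $\mu(C)>0$. Then there is a point $x\in C$ with $k_{1/n}(x,\cdot)\in L^1(C)$ for all $n$. Consequently $k_t(x,\Omega\setminus C)=0$ for all $t$, and so $\mu(\Omega\setminus C)=0$. By Lemma~\ref{l.sublattice}, Theorem~\ref{t.positive} applies to $\cT|_{X_0}$.

	In case (3), $X_0$ is a closed sublattice of an $\ell^1$-space and thus itself an $\ell^1$-space. So Proposition~\ref{p.atomic} applies to $\cT|_{X_0}$.

	In either case we get a factorization $T_t|_{X_0}=U_tS_t$ with $U_t\in\cG$, and these operators are isometric lattice automorphisms. Then $\tilde k_t(x,\cdot):=U_{-t}k_t(x,\cdot)$ defines sub-Markov kernels, and
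	\[
		\int\tilde k_t(y,\cdot)\,\tilde k_s(x,\mathrm{d}y)=S_t\tilde k_s(x,\cdot)=U_{-t-s}T_tk_s(x,\cdot)=\tilde k_{s+t}(x,\cdot).
	\]
	This proves the Chapman--Kolmogorov equation and, since $(S_t)$ is strongly continuous, also the continuity in total variation norm.
\end{proof}

\appendix

\section{A note on Polish groups}

The following classical facts are used in the text. Let $F$ and $G$ be Polish groups and let $\phi\colon F\to G$ be a homomorphism.
\begin{enumerate}[(P1)]
	\item If $\phi$ is continuous and surjective, it is open \cite[Thm.\ 1.2.6]{bk}.
	\item If $\phi$ is Borel measurable, it is continuous \cite[Thm.\ 9.10]{kechris}.
	\item If $\phi$ is continuous and surjective, it has a Borel measurable right inverse (which need not be a homomorphism); this follows from (P1) and \cite[Thm.\ 12.17]{kechris}.
\end{enumerate}
Quotients of Polish groups by closed normal subgroups are Polish \cite[Sect.\ 1.2]{bk}. The next lemma is also well known; we include the short argument.

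\begin{lem}\label{l.split}
	Let $F$ be an abelian Polish group and let $\tau\colon F\to\R$ be a continuous surjective homomorphism with locally compact kernel. Then there is a continuous homomorphism $\sigma\colon\R\to F$ with $\tau\circ\sigma=\mathrm{id}$.
\end{lem}

\begin{proof}
	By (P1), $F/\ker\tau$ is isomorphic to $\R$. An extension of a locally compact group by a locally compact group is locally compact \cite[Thm.\ 5.25]{hr}. Hence $F$ has an open subgroup of the form $\R^n\times K$ with $K$ compact \cite[Thm.\ 2.4.1]{rudin}. The image of this subgroup under $\tau$ is open and thus equal to $\R$, while $\tau(K)=\{0\}$. So $\tau|_{\R^n}$ is a non-zero linear functional, and any linear right inverse of it can serve as $\sigma$.
\end{proof}

\end{document}
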